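# Feige's inequality by a direct induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the small-deviation inequality of Fu, Han, Wang, Yan, Zhang and Zhou, for every $n$ and every $\delta>0$. The proof adds the random variables one at a time, in any order, and uses only the inequalities of Jensen and Bernoulli. It needs no convex geometry, no reduction to two-point laws, and no search for a "safe" variable to remove. The same induction proves Samuels' inequality.

## 1. The theorem and its earlier proofs

**Theorem 1** (Fu, Han, Wang, Yan, Zhang and Zhou [2]). *Let $X_1,\dots,X_n$ be independent nonnegative random variables with $\mathbb EX_i\le1$, and let $S=\sum_iX_i$. For every $\delta>0$,*

$$
\mathbb P(S<\mathbb ES+\delta)\ \ge\ b_{n,\delta}:=
\begin{cases}
\delta\left(\dfrac{n}{n+\delta}\right)^n,&0<\delta<1,\\[3mm]
\left(1-\dfrac1{n+\delta}\right)^n,&\delta\ge1.
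\end{cases}
$$

*The bound is optimal for every $n$ and every $\delta\ge1$.*

The case $\delta=1$ implies Feige's conjectured lower bound $1/e$ [1].

**Earlier proofs.** The proof in [2] combines the Dirichlet calibration theorem of Vlassis and Thomas [4] with the generalized Grünbaum inequality of Letwin and Yaskin [5]. Nie and Wei [3] also derived Feige's conjecture from [4]. Ling [6] then proved the more general conjecture of Samuels [9], which gives the optimal constant for every $\delta>0$. Han and Nie [7] simplified Ling's proof and refined the result.

The simplest earlier proof that I know is that of Milojević and Sudakov [8, Section 2], which builds on [6, 7]. It is written for $\delta\ge1$, and a remark indicates the extension to $\delta<1$. It rests on three lemmas.

1. **Two-point reduction.** By finite approximation and linear programming, each $X_i$ may be assumed to take at most two values.
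2. **Existence of a safe move.** By a conditional covariance identity, some $X_i$ can be replaced by its lower value without increasing the conditional mean of the sum below the threshold.
3. **Cost of a move.** The change in probability under one replacement is bounded in terms of conditional means.

Safe moves are then chosen adaptively until the sum is constant, and their costs are multiplied. Han and Nie avoid the first lemma, but use an integral representation of the covariance and a possibly infinite sequence of moves.

**What is new.** The proof below eliminates both of the first two lemmas, together with the adaptive procedure. The third becomes the fact that a convex function lies above its tangent.

The reason is a stronger induction hypothesis. A safe move needs a value of $X_i$ that both controls the conditional mean and lies below $\mathbb EX_i$. A value with the first property exists for every $i$, simply by averaging. We make the second property unnecessary by proving a bound on a whole *interval* of thresholds at once. If the value lies on the wrong side of the mean, Jensen's inequality completes the induction step at no cost.

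The inequalities themselves are not new. The conditional mean $\lambda$ used below is also the central parameter in [7, 8]. The intermediate bound (5), and the last line of the calculation for $\delta\ge1$, appear in [8]. No result from these papers is assumed.

## 2. Proof of Theorem 1

We use Bernoulli's inequality in the form

$$
(1+x)^a\le1+ax\qquad(x>-1,\ 0\le a\le1). \tag{1}
$$

### Setup

Put $Y_i=\mathbb EX_i-X_i$. These variables are independent, with $\mathbb EY_i=0$ and $Y_i\le1$. Let $Z_0=0$ and $Z_k=Y_1+\dots+Y_k$. For real $t$ define

$$
f_k(t)=\mathbb E(t+Z_k)_+,\qquad p_k(t)=\mathbb P(t+Z_k>0),
$$

where $x_+=\max(x,0)$. We must bound $p:=p_n(\delta)$ from below. By independence,

$$
f_k(t)=\mathbb Ef_{k-1}(t+Y_k),\qquad p_k(t)=\mathbb Ep_{k-1}(t+Y_k). \tag{2}
$$

Each $f_k$ is convex, so Jensen's inequality gives

$$
f_k(t)\ge f_{k-1}(t)\ge\dots\ge f_0(t)\ge t. \tag{3}
$$

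In particular $f_n(\delta)\ge\delta>0$, so $p>0$. Set

$$
\lambda=\frac{f_n(\delta)}{p}=\mathbb E[\,\delta+Z_n\mid\delta+Z_n>0\,]\in[\delta,\,n+\delta].
$$

Call a real number $s$ **$k$-good** if $f_k(s)\ge\lambda p_k(s)>0$. Thus $\delta$ is $n$-good, and the $0$-good points are those with $s\ge\lambda$. We need two observations.

**Averaging.** *If $s$ is $k$-good and $k\ge1$, then some $r\le s+1$ is $(k-1)$-good.*

Otherwise $f_{k-1}(r)\le\lambda p_{k-1}(r)$ for all $r\le s+1$: the inequality is strict when $p_{k-1}(r)>0$, and both sides vanish when $p_{k-1}(r)=0$. Put $r=s+Y_k$ and take expectations. Since $p_k(s)>0$, (2) gives $f_k(s)<\lambda p_k(s)$, a contradiction.

**Tangent line.** *If $r$ is $k$-good and $t\le r$, then*

$$
f_k(t)\ \ge\ \mathbb E\big[(t+Z_k)\mathbf 1_{\{r+Z_k>0\}}\big]
\ =\ f_k(r)-(r-t)p_k(r)\ \ge\ \Big(1-\frac{r-t}{\lambda}\Big)f_k(r). \tag{4}
$$

### The induction

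**Lemma 2.** *Suppose $\lambda>1$, and put $q=1-1/\lambda$. If $s$ is $k$-good, then*

$$
f_k(t)\ge\lambda q^{\lambda-t}\qquad\text{whenever } s\le t\le\lambda .
$$

*Proof.* By (1), $1-a/\lambda\ge q^a$ for $0\le a\le1$. So if $t\ge\lambda-1$, then (3) gives

$$
f_k(t)\ge t=\lambda\Big(1-\frac{\lambda-t}{\lambda}\Big)\ge\lambda q^{\lambda-t}.
$$

This covers the base case $k=0$, in which necessarily $t=\lambda$.

Now let $k\ge1$ and $t<\lambda-1$. Choose a $(k-1)$-good point $r\le s+1$, and note that $r\le t+1<\lambda$.

If $r\le t$, then (3) and the induction hypothesis at $t$ give $f_k(t)\ge f_{k-1}(t)\ge\lambda q^{\lambda-t}$.

If $r>t$, then (3), (4) and the induction hypothesis at $r$ give

$$
f_k(t)\ge f_{k-1}(t)\ge\Big(1-\frac{r-t}{\lambda}\Big)f_{k-1}(r)\ge q^{r-t}\cdot\lambda q^{\lambda-r}=\lambda q^{\lambda-t}.\qquad\square
$$

### Conclusion

We claim that

$$
p\ge\Big(1-\frac1{m+\delta}\Big)^m\qquad\text{for some real } m\in[1,n]. \tag{5}
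$$

If $\lambda\le1+\delta$, then $p=f_n(\delta)/\lambda\ge\delta/(1+\delta)$, which is (5) with $m=1$. Otherwise Lemma 2, with $k=n$ and $s=t=\delta$, gives $\lambda p\ge\lambda q^{\lambda-\delta}$. This is (5) with $m=\lambda-\delta$.

If $\delta\ge1$, then (5) and (1) give

$$
p^{-1/n}\le\Big(1+\frac1{m+\delta-1}\Big)^{m/n}\le1+\frac{m}{n(m+\delta-1)}\le1+\frac1{n+\delta-1},
$$

so $p\ge b_{n,\delta}$.

If $\delta<1$, then (1) gives $\delta^{1/m}\le1+(\delta-1)/m$ and $(1+\delta/m)^{m/n}\le1+\delta/n$. Hence, by (5),

$$
p\ge\frac{\big(1+(\delta-1)/m\big)^m}{(1+\delta/m)^m}\ge\frac{\delta}{(1+\delta/n)^n}=b_{n,\delta}.
$$

For optimality, take the standard example in which each $X_i$ equals $n+\delta$ with probability $1/(n+\delta)$ and is $0$ otherwise. Then $\mathbb EX_i=1$, and $S<n+\delta$ exactly when all the $X_i$ vanish. This has probability $(1-1/(n+\delta))^n$. Theorem 1 is proved. $\blacksquare$

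## 3. The same induction gives Samuels' inequality

This section is not needed for Theorem 1. It shows that the shorter argument also recovers the stronger bounds of [6, 7].

**Theorem 3** (Ling [6]). *Let $X_1,\dots,X_n$ be independent and nonnegative, with finite means $\mu_1\ge\dots\ge\mu_n$ and sum $S$. Let $\delta>0$, and put $\lambda_j=\delta+\mu_1+\dots+\mu_j$ for $0\le j\le n$. Then*

$$
\mathbb P(S<\mathbb ES+\delta)\ge\min_{1\le j\le n}\ \prod_{i=1}^j\Big(1-\frac{\mu_i}{\lambda_j}\Big).
$$

*Proof.* Keep the notation of Section 2. Statements (2), (3) and (4) are unchanged. Now $Y_k\le\mu_k$, so $\lambda\in[\lambda_0,\lambda_n]$, and averaging yields a $(k-1)$-good point $r\le s+\mu_k$.

We repeat the induction, but record the step lengths instead of applying (1).

*Claim.* If $s$ is $k$-good and $\max(s,0)\le t\le\lambda$, then there are $a_i\in[0,\mu_i]$ such that

$$
a_1+\dots+a_k=\lambda-t,\qquad f_k(t)\ge\lambda\prod_{i=1}^k\Big(1-\frac{a_i}{\lambda}\Big).
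$$

For $k=0$ we have $t=\lambda=f_0(t)$. For $k\ge1$, choose a $(k-1)$-good point $r\le t+\mu_k$, and recall that $f_k(t)\ge f_{k-1}(t)$.

- If $r\le t$, take $a_k=0$ and use the induction hypothesis at $t$.
- If $t<r\le\lambda$, take $a_k=r-t\le\lambda$, and use (4) and the induction hypothesis at $r$.
- If $r>\lambda$, take $a_k=\lambda-t$ and all other $a_i=0$, and use $f_k(t)\ge t$.

This proves the claim. With $k=n$ and $s=t=\delta$, it gives

$$
p\ge\prod_{i=1}^n\Big(1-\frac{a_i}{\lambda}\Big),\qquad 0\le a_i\le\mu_i,\qquad \sum_{i=1}^na_i=\lambda-\delta .
$$

The remaining optimization follows Han and Nie [7]. Choose $j\ge1$ with $\lambda_{j-1}\le\lambda\le\lambda_j$. Any $l$ of the $a_i$ sum to at most $\min(\mu_1+\dots+\mu_l,\ \lambda-\delta)$. Hence the vector

$$
x=(\mu_1,\dots,\mu_{j-1},\ \lambda-\lambda_{j-1},\ 0,\dots,0)
$$

majorizes $(a_1,\dots,a_n)$. By Karamata's inequality, $\sum_i\varphi(a_i)\ge\sum_i\varphi(x_i)$ for every concave $\varphi$ on $[0,\lambda-\delta]$. Taking $\varphi(u)=\log(1-u/\lambda)$ gives

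$$
p\ge\frac{\lambda_{j-1}}{\lambda}\prod_{i<j}\Big(1-\frac{\mu_i}{\lambda}\Big),
$$

which is the refined bound of [7, Theorem 1.2].

For $\lambda\in[\lambda_{j-1},\lambda_j]$, the right side is a product of positive affine functions of $1/\lambda$. It is therefore log-concave in $1/\lambda$, and is smallest at an endpoint. At $\lambda=\lambda_j$ it equals the $j$th product in the theorem. At $\lambda=\lambda_{j-1}$ it equals the $(j-1)$st product, or $1$ if $j=1$. $\blacksquare$

## References

[1] U. Feige, *On sums of independent random variables with unbounded variance, and estimating the average degree in a graph*, Proc. 36th ACM Symposium on Theory of Computing (2004), 594–603.

[2] W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, *Sharp small-deviation inequalities for sums of independent nonnegative random variables*, arXiv:2607.23980 (2026).

[3] Z. Nie and J. Wei, *On Feige's conjecture*, arXiv:2607.24528 (2026).

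[4] N. Vlassis and P. S. Thomas, *An exact distribution-free test for means of nonnegative random variables*, arXiv:2607.08415 (2026).

[5] B. Letwin and V. Yaskin, *A generalization of Grünbaum's inequality*, arXiv:2410.04741 (2024).

[6] Z. Ling, *On Samuels' conjecture*, arXiv:2608.18392 (2026).

[7] Y. Han and Z. Nie, *A sharp refinement of Samuels' inequality via cap moves*, arXiv:2608.22816 (2026).

[8] A. Milojević and B. Sudakov, *Perfect matchings in hypergraphs and Feige's inequality*, arXiv:2610.10380 (2026).

[9] S. M. Samuels, *On a Chebyshev-type inequality for sums of independent random variables*, Ann. Math. Statist. 37 (1966), 248–259.
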